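\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{col}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{examps}[thm]{Examples}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The optimal rate in Toeplitz exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We make the Toeplitz exactness theorem of Gao and Kunnawalkam Elayavalli quantitative. A comparison of two $C^\ast$-correspondences up to a factor $K$ in degree $q$ yields a comparison of their Toeplitz--Pimsner algebras with error $O((\log(Kq)/q)^2)$. This rate, logarithm included, is optimal for every $K>1$. The same upper bound holds for amalgamated free products.
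\end{abstract}

\maketitle

\section{Introduction}

A recurring step in proofs of strong convergence is to pass from a family of coefficients to a free construction built over it. This was carried out for semicircular systems by Shlyakhtenko in the appendix of \cite{Mal}, and for reduced free products by Skoufranis \cite{Sko} and Pisier \cite{Pis}. Hayes \cite{Hay} has recently shown that the reduced free product is jointly uniformly continuous for strong convergence. The \emph{Toeplitz exactness} theorem of Gao and Kunnawalkam Elayavalli \cite[Theorem 1.1]{GKE} treats arbitrary $C^\ast$-correspondences: when these converge strongly, so do their Toeplitz--Pimsner algebras \cite{Pim}. Its proof applies gauge-invariant uniqueness inside an ultraproduct and gives no estimate. Jekel, Lee, Nelson and Pi \cite[Introduction]{JLNP} ask for a quantitative version. We give one, and show that its rate is the best possible.

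By a \emph{tuple} $\bx=(X_i;\xi_j)_{i\in I,j\in J}$ we mean elements $X_i$ of a $C^\ast$-algebra $A$ and vectors $\xi_j$ of a $C^\ast$-correspondence $\cH$ over $A$, all of norm at most $1$. For a $\ast$-polynomial $P$, let $P(\bx)$ be its value at $(X_i,T_{\xi_j})$ in the Toeplitz--Pimsner algebra $\cT(\cH)$, and let $\|P\|_1$ be the sum of the norms of its coefficients. Following \cite{JLNP}, a \emph{covariance polynomial} is an expression built from the $X_i$ and $X_i^\ast$ by linear combinations, products and the maps $a\mapsto\langle\xi_{j_1},a\xi_{j_2}\rangle$. Its value is computed in $A$; see Definition \ref{defn: polynomials}. Two tuples being compared share their index sets, but may live over unrelated algebras.

\begin{thm}\label{thm: main}
Let $\bx,\bx'$ be tuples, let $q\ge2$ and $s\ge1$ be integers, and let $K\ge1$. Suppose that
\begin{equation}\label{eqn: hypothesis}
\|f(\bx')\|\le K\big(\|f(\bx)\|+7^{-q}\|f\|_1\big)
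\end{equation}
for every covariance polynomial $f$ of degree at most $q$ with coefficients in $\M_s$. Then every $\ast$-polynomial $P$ of degree at most $d$ with coefficients in $\M_s$ satisfies
\begin{equation}\label{eqn: conclusion}
\|P(\bx')\|\le\|P(\bx)\|+240\left(\frac{d\log(Kq)}{q}\right)^2\|P\|_1.
\end{equation}
\end{thm}

The bound is independent of the algebras, of the number of variables and of $s$. For scalar $P$, only scalar covariance polynomials have to be tested. Substituting $\frac12(T_{\xi_j}+T_{\xi_j}^\ast)$ for a variable does not increase $\|P\|_1$, so the theorem covers the $A$-valued semicircular families of \cite{Shl}, which are the case used in \cite{JLNP}.

Truncating a Fock space at depth $q$ suggests that the error should be of order $q^{-2}$, and that the factor $\log^2q$ is a defect of the proof. It is not. The estimate is optimal jointly in $q$, $K$ and $d$, even under a two-sided hypothesis at all matrix levels with no additive error.

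\begin{thm}\label{thm: sharp}
There are absolute constants $c>0$ and $q_0$ with the following property. Let $q\ge q_0$, $1\le d\le\sqrt q$ and $K\ge1+q^{-1/10}$. Then there are tuples $\bx,\bx'$ such that
\[
\|f(\bx)\|\le\|f(\bx')\|\le K\|f(\bx)\|
\]
for all covariance polynomials $f$ of degree at most $q$ with matrix coefficients of any size, and a scalar $\ast$-polynomial $P$ of degree at most $d$ with $\|P\|_1=4$ such that
\[
\|P(\bx')\|\ge\|P(\bx)\|+c\min\left\{1,\left(\frac{d\log(Kq)}{q}\right)^2\right\}.
\]
For $d=1$ one can take $P=1+X+T+T^\ast$.
\end{thm}

Thus the rate is already optimal for a single operator-valued semicircular element. Letting $q\to\infty$ in Theorem \ref{thm: main} gives a form of Toeplitz exactness that is one-sided and needs no limiting object.

\begin{col}\label{col: uniform}
Let $(\bx_k)$ and $(\bx_k')$ be sequences of tuples. If
\[
\limsup_{k\to\infty}\big(\|f(\bx_k')\|-\|f(\bx_k)\|\big)\le0
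\]
for every scalar covariance polynomial $f$, then the same holds for every scalar $\ast$-polynomial. In particular, \cite[Theorem 1.1]{GKE} holds.
\end{col}

Our argument applies directly to reduced amalgamated free products, where the amalgam may vary. This supplies a rate for \cite[Corollary 1.2]{GKE}. The role of covariance polynomials is played by \emph{expectation polynomials} (Definition \ref{defn: expectation}), whose values are computed in the free factors.

\begin{col}\label{col: free products}
Let $J$ be finite. For $j\in J$, let $D\subset A_j$ and $D'\subset A_j'$ be inclusions with nondegenerate conditional expectations, and let $X_{i,j}\in A_j$ and $X_{i,j}'\in A_j'$ be contractions. Let $q,s,K$ be as in Theorem \ref{thm: main}, and suppose that
\[
\|f(X')\|\le K\big(\|f(X)\|+56^{-q}\|f\|_1\big)
\]
for all expectation polynomials $f$ of degree at most $q$ with coefficients in $\M_s$. Then \eqref{eqn: conclusion} holds for the values $P(X)$ and $P(X')$ in the reduced free products $\ast_DA_j$ and $\ast_{D'}A_j'$.
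\end{col}

For $D=D'=\C$, this gives an explicit modulus of uniform continuity for the reduced free product (Remark \ref{rmk: scalar}); compare \cite{Hay}.

Finally, the restriction $K>1$ in Theorem \ref{thm: sharp} is necessary. A completely contractive comparison preserves positivity, and this improves the logarithm to an iterated one.

\begin{thm}\label{thm: endpoint}
Suppose that $\|f(\bx')\|\le\|f(\bx)\|$ for all covariance polynomials $f$ of degree at most $q$ with matrix coefficients of any size. If $1\le d\le q/6$, then every $\ast$-polynomial $P$ of degree at most $d$ satisfies
\[
\|P(\bx')\|\le\cosh\left(\frac{12d\log(2\log_2q+6)}{q}\right)\|P(\bx)\|.
\]
\end{thm}

We do not determine the exact order at this endpoint. For fixed $d$ it lies between $q^{-2}$ (Remark \ref{rmk: endpoint}) and $(\log\log q/q)^2$. Nor do we claim optimality in Corollary \ref{col: free products}.

\subsection*{Remarks to the reader}
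The upper bound comes from an inequality that loses a power of the degree, applied to a polynomial of high degree in $P$. This is the usual way of exploiting Haagerup's inequality \cite{Haa} (see, e.g., \cite[Section 7]{BC}), and it is how Pisier \cite{Pis} uses the inequality of Ricard and Xu \cite{RX}. The gain from using Chebyshev polynomials instead of powers is familiar from the Lanczos method \cite{KW}. Our inequality, Lemma \ref{lem: shift}, rests on the right shift of the Fock space, a device used by Haagerup and M\"oller \cite{HM} for radial multipliers. The commutator with this shift is a module version of Voiculescu's free difference quotient \cite{Voi}.

The lower bound, Lemma \ref{lem: example}, is a construction in which the top of the spectrum arises from many weakly coupled paths that start at different levels. A covariance polynomial looks from one level at a time, and from each level the coupling is almost invisible. We quantify this by classical polynomial inequalities, whose usefulness for strong convergence was shown in \cite{CGTvH}.

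\section{Preliminaries and Notations}

All $C^\ast$-algebras, inclusions and left actions are unital, and inner products are linear in the second variable. We refer to \cite[Sections 4.6--4.7]{BO} for correspondences and reduced amalgamated free products. We realize $\cT(\cH)$ on the Fock module $\cF(\cH)=\bigoplus_{n\ge0}\cH^{\otimes n}$, as the algebra generated by $A$ and the operators $T_\xi v=\xi\otimes v$. It is canonically isomorphic to the universal algebra used in \cite{GKE}; see \cite{Pim} and \cite[Section 4.6]{BO}.

\begin{defn}\label{defn: polynomials}
A \emph{$\ast$-polynomial} is a finite sum $P=\sum_wc_ww$, where $c_w\in\M_s$ and $w$ runs over words in an alphabet with involution. Its degree is the largest length $|w|$ that occurs, and $\|P\|_1=\sum_w\|c_w\|$.

For tuples, the letters are $X_i,X_i^\ast,T_j,T_j^\ast$. A word is \emph{balanced} if its brackets match when every $T_j^\ast$ is read as an opening bracket and every $T_j$ as a closing one, regardless of $j$. A \emph{covariance polynomial} is a $\ast$-polynomial involving only balanced words. Since $T_\xi^\ast aT_\eta=\langle\xi,a\eta\rangle$, its value lies in $\M_s(A)$.
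\end{defn}

The next definition isolates the structure needed for the upper bound. For vectors $v_1,v_2$ in Hilbert modules, write $\Theta(v_1,v_2)=v_1\langle v_2,\,\cdot\,\rangle$.

\begin{defn}\label{defn: shift system}
A \emph{shift system} over $A$ consists of the following data.
\begin{enumerate}
\item A Hilbert $A$-module $\cF=\bigoplus_{n\ge0}\cF_n$, where $\cF_0=\Omega A$ and $\langle\Omega,\Omega\rangle=1$. We write $Q_n$ for the projection onto the \emph{level} $\cF_n$, and put $\Phi(y)=\langle\Omega,y\Omega\rangle$.
\item A correspondence $\cH$ over $A$ and an adjointable map $R:\cF\to\cF\otimes_A\cH$ with $R^\ast R=1-Q_0$ and $RQ_{n+1}=(Q_n\otimes1)R$. For adjointable $y$ on $\cF$ we put
\[
\partial y=Ry-(y\otimes1)R.
\]
\item For each letter $g$ of an alphabet with involution, a contraction on $\cF$, also denoted $g$, compatibly with adjoints. It changes the level by at most one. Moreover, $\partial g$ is a sum of at most two operators $\Theta(u\Omega\otimes\zeta,v\Omega)$ with $u,v\in\{1,g,g^\ast\}$ and $\|\zeta\|\le1$.
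\end{enumerate}
\end{defn}

We evaluate polynomials with coefficients in $\M_s$ on the amplification $\M_s(\cF)$, a shift system over $\M_s(A)$. A scalar matrix $c$ then satisfies $\partial c=0$ and $cu\Omega\otimes\zeta=u\Omega\otimes c\zeta$ for each word $u$. Hence the Leibniz rule $\partial(yz)=(\partial y)z+(y\otimes1)\partial z$ shows that the value $y$ of a $\ast$-polynomial $Y$ of degree at most $r$ satisfies
\begin{equation}\label{eqn: derivative}
\partial y=\sum_\alpha\Theta(u_\alpha\Omega\otimes\zeta_\alpha,v_\alpha\Omega),\qquad\sum_\alpha\|\zeta_\alpha\|\le2r\|Y\|_1,
\end{equation}
where the sum is finite and $u_\alpha,v_\alpha$ are words of length at most $r$.

\begin{examps}\label{examps: shift systems}
\;
\begin{enumerate}
\item A tuple gives a shift system on $\cF=\cF(\cH)$. Let $R$ vanish on $\cF_0$ and identify $\cH^{\otimes(n+1)}$ with $\cH^{\otimes n}\otimes\cH$. Then
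\[
\partial a=0\quad(a\in A),\qquad\partial T_\xi^\ast=0,\qquad\partial T_\xi=\Theta(\Omega\otimes\xi,\Omega).
\]
The map $\Phi$ fixes the values of balanced words and annihilates those of all other words.

\item In the setting of Corollary \ref{col: free products}, let $E_j:A_j\to D$ be the expectations and write $\cL_j=L^2(A_j,E_j)=\hat1D\oplus\cL_j^\circ$. Put
\[
\cF^j=A_j\oplus\bigoplus_{n\ge1}\ \bigoplus_{i_1\ne\cdots\ne i_n\ne j}\cL_{i_1}^\circ\otimes_D\cdots\otimes_D\cL_{i_n}^\circ\otimes_DA_j,
\]
where consecutive indices are distinct. The $A_i$ act on $\cF^j$ by the usual free product formulas, with $A_j$ acting on the first summand by multiplication. Tensoring over $A_j$ with the faithful module $\cL_j$ gives the defining module of $\ast_DA_i$. So each $\cF^j$ carries the reduced norm.

Let $A=\bigoplus_jA_j$ and $\cF=\bigoplus_j\cF^j$, graded by $n$. Let $\Omega=\sum_j\Omega_j$, where $\Omega_j=1_{A_j}\in\cF^j$. Let $\cH=\bigoplus_{i\ne j}\cL_i\otimes_DA_j$, with $A$ acting on the left through $A_i$. Define $R$ to be zero on $\cF_0$, and set
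\[
R(h_1\otimes\cdots\otimes h_n\otimes b)=(h_1\otimes\cdots\otimes h_{n-1}\otimes1_{A_{i_n}})\otimes(h_n\otimes b).
\]
On the positive levels this is an isometry onto a complemented submodule.

For $a\in A_i$, the operator $\partial a$ vanishes on $\cF^i$, on the levels $n\ge2$, and on the summands of level one with $i_1\ne i$. On the remaining summands, with $j\ne i$, $b\in A_j$ and $h\in\cL_i^\circ$, we have
\begin{align*}
(\partial a)(b)&=\Omega_i\otimes(\hat a\otimes b-\hat1\otimes E_i(a)b),\\
(\partial a)(h\otimes b)&=-\Omega_i\otimes(\hat1\otimes\langle\hat1,ah\rangle b).
\end{align*}
Let $\zeta_i=\sum_{j\ne i}\hat1\otimes1_{A_j}\in\bigoplus_{j\ne i}\cL_i\otimes_DA_j$. Then $\|\zeta_i\|\le1$, and these formulas say that
\begin{equation}\label{eqn: free derivative}
\partial a=\Theta(a\Omega\otimes\zeta_i,\Omega)-\Theta(\Omega\otimes\zeta_i,a^\ast\Omega).
\end{equation}
So the contractions $X_{i,j}$ and their adjoints form a shift system.
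\end{enumerate}
\end{examps}

The lower bounds use two ways of producing tuples.

\begin{examps}\label{examps: tuples}
\;
\begin{enumerate}
\item A family of tuples $\bx_\omega$ has a \emph{product} $\bx$, in the $\ell^\infty$-products of the algebras and of the correspondences. Every $\ast$-polynomial satisfies $\|P(\bx)\|=\sup_\omega\|P(\bx_\omega)\|$. To see this, tensor the Fock module with a direct sum of faithful representations of the coordinate algebras.

\item Let $V=\bigoplus_LV_L$ be a sum of nonzero finite-dimensional Hilbert spaces, indexed by a finite interval of integers. Let $A$ be the algebra of block diagonal operators. Let $\cH$ consist of the operators that map each $V_L$ into $V_{L+1}$ and kill the last summand, with $\langle\xi,\eta\rangle=\xi^\ast\eta$. For $a=a^\ast\in A$ and $t\in\cH$ with $\|a\|\le4$ and $\|t\|\le1$, we call $[a,t]=(a/6;t/6)$ a \emph{block tuple}.

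Multiplication identifies $\cF(\cH)\otimes_AV_L$ with $V_{\ge L}$. So $a+T_t+T_t^\ast$ is faithfully represented by the direct sum of the compressions of $a+t+t^\ast$ to the spaces $V_{\ge L}$. For $P_0=1+X+T+T^\ast$ it follows that
\begin{equation}\label{eqn: block norm}
\|P_0([a,t])\|=1+\tfrac16\lambda_{\max}(a+t+t^\ast).
\end{equation}
The value of a covariance polynomial is block diagonal. Its block on $V_L$ depends only on the restrictions of $a$ and $t$ to $V_{\ge L}$, since a balanced word never descends below the level at which it starts.
\end{enumerate}
\end{examps}

Let $\sT_n$ and $\sU_n$ be the Chebyshev polynomials of the first and second kind. On $[-1,1]$ we have $|\sT_n|\le1$ and $|\sU_n|\le n+1$. For $\theta\ge0$ we have $\sT_n(\cosh\theta)=\cosh n\theta$ and $\sU_n(\cosh\theta)\ge e^{n\theta}$. If a polynomial $p$ of degree at most $n$ is bounded by $1$ on $[-1,1]$, the inequalities of Bernstein and Chebyshev \cite[Section 5.1]{BE} give
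\begin{align}
|p'(u)|&\le n(1-u^2)^{-1/2}&&(|u|<1),\label{eqn: Bernstein}\\
|p(u)|&\le\sT_n(1+\delta)\le e^{n\sqrt{2\delta}}&&(|u|\le1+\delta),\label{eqn: Chebyshev}
\end{align}
for real $u$ and $\delta\ge0$. Both extend to operator-valued polynomials by applying functionals.

\section{Proof of the Main Results}

We first show that a polynomial is controlled by its derivative and its action on the vacuum.

\begin{lem}\label{lem: shift}
In a shift system, the value $y$ of a $\ast$-polynomial of degree at most $r$ satisfies
\[
\|y\|\le(r+2)\big(\|y^\ast\Omega\|+\|\partial y\|\big).
\]
\end{lem}

\begin{proof}
The map $\rho(b)=R^\ast(b\otimes1)R$ is contractive. If $b$ is supported, on both sides, on an interval of levels, then $\rho(b)$ is supported on that interval shifted up by one. Put
\[
\hat y=y-\rho(y)=\Theta(\Omega,y^\ast\Omega)+R^\ast\partial y.
\]
Then $\|\hat y\|\le\|y^\ast\Omega\|+\|\partial y\|$. By \eqref{eqn: derivative}, $\hat y$ is supported on the levels $0,\dots,r+1$. So the operators $\rho^k(\hat y)$, with $k$ in one residue class modulo $r+2$, have orthogonal supports. Hence
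\[
\|y-\rho^n(y)\|=\Big\|\sum_{k<n}\rho^k(\hat y)\Big\|\le(r+2)\|\hat y\|.
\]
Since $\rho^n(y)$ vanishes on the levels below $n$, the lemma follows on letting $n\to\infty$.
\end{proof}

\begin{prop}\label{prop: comparison}
Consider two shift systems on the same alphabet, the second marked by primes. Let $q\ge2$ and $K\ge1$, and suppose that
\[
\|\Phi'(Y)\|\le K\big(\|\Phi(Y)\|+7^{-q}\|Y\|_1\big)
\]
for every $\ast$-polynomial $Y$ of degree at most $q$ with coefficients in $\M_s$. Let $P$ have degree at most $d$ and coefficients in $\M_s$, and let $\lambda,\lambda'$ be the norms of its values. Then $\lambda'\le\lambda+240(d\log(Kq)/q)^2\|P\|_1$.
\end{prop}

\begin{proof}
We may assume that $d\ge1$, $\|P\|_1=1$ and $0\le\lambda<\lambda'\le1$. We may also assume that $q\ge8d$, since otherwise the claimed error exceeds $1$. Put
\[
n=\lfloor q/(2d)\rfloor-1\ge\frac q{4d},\qquad Z=(1-\lambda)+\begin{pmatrix}0&P\\P^\ast&0\end{pmatrix}.
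\]
Then $\|Z\|_1\le3$. The values $z,z'$ of $Z$ are self-adjoint, $\|z\|\le1$, and the spectrum of $z'$ contains $1+\lambda'-\lambda$. Write this number as $\cosh\theta$ with $\theta>0$.

The recursion $\sU_{k+1}(u)=2u\sU_k(u)-\sU_{k-1}(u)$ gives $\|\sU_k(Z)\|_1\le7^k$. Let $k\le n$, let $w$ be a word with $|w|\le d$, and put $Y=w^\ast\sU_k(Z)^2w$. Then $Y$ has degree at most $2(n+1)d\le q$, and
\[
\|Y\|_1\le7^q,\qquad\|\Phi(Y)\|\le(n+1)^2.
\]
The $2\times2$ block matrix $\Phi'(Y)$ is positive, so its norm is at most the sum of the norms of its diagonal blocks. The hypothesis applies to each of these blocks, and we obtain
\begin{equation}\label{eqn: test}
\|\sU_k(z')w\Omega'\|^2=\|\Phi'(Y)\|\le2K\big((n+1)^2+1\big)\le Kq^2.
\end{equation}

Applying the Leibniz rule to $\sum_k\sU_k(z')\tau^k=(1-2\tau z'+\tau^2)^{-1}$, for small $\tau$, gives
\[
\partial\,\sU_n(z')=2\sum_{k=0}^{n-1}(\sU_k(z')\otimes1)(\partial z')\,\sU_{n-1-k}(z').
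\]
Expand $\partial z'$ by \eqref{eqn: derivative}. The $k$th summand becomes
\[
\sum_\alpha\Theta\big(\sU_k(z')u_\alpha\Omega'\otimes\zeta_\alpha,\ \sU_{n-1-k}(z')v_\alpha\Omega'\big),\qquad\sum_\alpha\|\zeta_\alpha\|\le6d.
\]
Thus \eqref{eqn: test} gives $\|\partial\,\sU_n(z')\|\le12ndKq^2\le6Kq^3$. By Lemma \ref{lem: shift},
\[
e^{n\theta}\le\|\sU_n(z')\|\le(nd+2)\big(\sqrt K\,q+6Kq^3\big)\le7Kq^4\le(Kq)^5.
\]
So $\theta\le20d\log(Kq)/q$. Since $\cosh\theta\le2$, we have $\lambda'-\lambda=\cosh\theta-1\le\frac35\theta^2$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
In part (1) of Examples \ref{examps: shift systems}, $\Phi(Y)$ is the value of the covariance polynomial obtained by deleting the unbalanced words of $Y$. This deletion increases neither the degree nor $\|\cdot\|_1$. So Proposition \ref{prop: comparison} applies.
\end{proof}

\begin{rmk}
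If \eqref{eqn: hypothesis} holds without the additive term, then $\|P\|_1$ need only enter logarithmically. For $q\ge8d$ and $P(\bx)\ne0$, the same proof with $Z=\lambda^{-1}\left(\begin{smallmatrix}0&P\\P^\ast&0\end{smallmatrix}\right)$ yields
\[
\|P(\bx')\|\le\|P(\bx)\|\cosh\left(\frac{4d}q\log\frac{7Kq^4\|P\|_1}{\|P(\bx)\|}\right).
\]
\end{rmk}

\begin{proof}[Proof of Corollary \ref{col: uniform}]
Fix $P$ and discard the variables that it does not involve. For fixed $q$, the scalar covariance polynomials of degree at most $q$ now form a finite-dimensional space. The functions $f\mapsto\|f(\bx_k')\|-\|f(\bx_k)\|$ are $2$-Lipschitz for $\|\cdot\|_1$. By compactness of the unit sphere, \eqref{eqn: hypothesis} holds with $K=1$ for all large $k$. Apply Theorem \ref{thm: main} and let $q\to\infty$.

For the last assertion, suppose that $\bx_k\to\bx_\infty$ strongly in the sense of \cite{GKE}. Adjoining units, rescaling the finitely many variables in question and discarding finitely many $k$ puts us within our conventions. By \cite[Remark 2.2]{GKE}, each free ultrafilter $\cU$ gives an embedding $A_\infty\to\prod_\cU A_k$ that matches the elements $X_i$ and intertwines the maps $a\mapsto\langle\xi_{j_1},a\xi_{j_2}\rangle$. It therefore sends $f(\bx_\infty)$ to $(f(\bx_k))_\cU$ for every covariance polynomial $f$. So $\|f(\bx_k)\|\to\|f(\bx_\infty)\|$, and the first assertion applies in both directions.
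\end{proof}

We turn to free products, beginning with the test expressions.

\begin{defn}\label{defn: expectation}
An \emph{expectation monomial of type $j$} is, recursively, a finite product of letters $X_{i,j},X_{i,j}^\ast$ and symbols $E_l(w)$, where $l\in J$ and $w$ is a nonempty expectation monomial of type $l$. Its degree is its total number of letters, and its value lies in $A_j$. An \emph{expectation polynomial} $f$ is a finite linear combination of monomials of one type. Again $\|f\|_1$ is the sum of the norms of the coefficients.
\end{defn}

\begin{proof}[Proof of Corollary \ref{col: free products}]
Use part (2) of Examples \ref{examps: shift systems}, and write $\Phi_j(y)=\langle\Omega_j,y\Omega_j\rangle$ for the coordinates of $\Phi$. By Proposition \ref{prop: comparison}, it suffices to show the following: for a word $w$ of length $n$, $\Phi_j(w)$ is given by an expectation polynomial of type $j$ and degree at most $n$, with $\|\cdot\|_1\le8^n$, which depends only on $w$ and $j$.

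Let $a$ be a letter of type $i$ and let $y$ be a word. Clearly $\Phi_i(ay)=a\Phi_i(y)$. For $j\ne i$ we have
\[
a^\ast\Omega_j=\Omega_jE_i(a^\ast)+R^\ast(a^\ast\Omega\otimes\zeta_i1_{A_j}),\qquad Ry\Omega_j=(\partial y)\Omega_j.
\]
Expanding $\partial y$ by the Leibniz rule and \eqref{eqn: free derivative}, we get
\[
\Phi_j(ay)=E_i(a)\Phi_j(y)+\sum_{y=y_1by_2}\Big[E_i\big(a\Phi_i(y_1b)\big)\Phi_j(y_2)-E_i\big(a\Phi_i(y_1)\big)\Phi_j(by_2)\Big].
\]
The sum runs over the occurrences in $y$ of letters $b$ of type $i$. This recursion produces the required polynomials. It bounds their norms $\|\cdot\|_1$ by $\kappa_n$, where $\kappa_0=1$ and $\kappa_{n+1}=2\sum_{k=0}^n\kappa_k\kappa_{n-k}$. So $\kappa_n$ is $2^n$ times the $n$th Catalan number, and is at most $8^n$.
\end{proof}

\begin{rmk}\label{rmk: scalar}
Let $D=D'=\C$ and $\delta=56^{-q}/(q+1)$. Suppose that, in each factor separately, the $\ast$-moments of $X$ and $X'$ of order at most $q$ differ by at most $\delta$, and that $\|Y(X')\|\le K\|Y(X)\|+\delta\|Y\|_1$ for ordinary $\ast$-polynomials $Y$ of degree at most $q$. Then Corollary \ref{col: free products} applies. Indeed, an expectation monomial is now a word times a product of at most $q$ moments, and this product changes by at most $q\delta$.
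\end{rmk}

For Theorem \ref{thm: sharp} we first treat $P_0=1+X+T+T^\ast$. The \emph{$X$-degree} of a polynomial is the largest number of letters $X,X^\ast$ in any of its words.

\begin{lem}\label{lem: example}
There is $c>0$ such that, for all large $q$ and all $K\ge1+q^{-1/4}$, there are tuples $\bx=(X;\xi)$ and $\bx'=(X';\xi')$, with $X,X'$ self-adjoint, for which
\begin{enumerate}
\item $\|f(\bx')\|\le K\|f(\bx)\|$ for every covariance polynomial $f$ of $X$-degree at most $q$, with matrix coefficients of any size; and
\item $\|P_0(\bx')\|\ge\max\{1,\|P_0(\bx)\|\}+c\min\{1,(\log(Kq)/q)^2\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $K\ge q$. Take $\xi=0$ and $\xi'=0$. Let $X$ be the identity function in $C[0,\frac12]$, and let $X'=\frac12+\delta\in\C$, where $\delta=\min\{\frac12,(\log K)^2/(8q^2)\}$. Then (1) follows from \eqref{eqn: Chebyshev}, and (2) holds because $\log(Kq)\le2\log K$.

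From now on $K<q$, so it is enough to obtain a gap of order $(\log q/q)^2$ with $K=1+q^{-1/4}$. Put
\[
N=\big\lceil(60q/\log q)^{2/3}\big\rceil,\qquad\eps=N^{-3}.
\]
Then $\eps$ has the desired order, and we may assume that $N\ge72$.

\smallskip
\emph{Step 1: the tuple $\bx'$.} For $1\le L\le2N$, let $V_L$ have orthonormal basis $e_{L,m}$, $1\le m\le\min\{L,N\}$. We call the span of $e_{m,m},\dots,e_{2N,m}$ the \emph{$m$th strand}. Let $te_{L,m}=e_{L+1,m}$ for $L<2N$, and $t=0$ on $V_{2N}$. Let $b$ be the projection onto the span of the endpoints $e_{m,m}$ and $e_{2N,m}$ of all the strands. Then $\Delta=2-b-t-t^\ast$ is the direct sum of the path Laplacians of the strands:
\[
\langle v,\Delta v\rangle=\sum_{m=1}^N\sum_{L=m}^{2N-1}|v_{L+1,m}-v_{L,m}|^2.
\]
Let $\Pi$ be the projection onto the span of the vectors $\sum_{m=1}^Ne_{L,m}$ with $N<L\le2N$, and put $\bx'=[b+\eps\Pi,t]$. The vector $v$ with all coordinates equal to $1$ satisfies $\Delta v=0$, $\|\Pi v\|^2=N^2$ and $\|v\|^2\le2N^2$. Therefore
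\begin{equation}\label{eqn: high}
\lambda_{\max}(b+\eps\Pi+t+t^\ast)\ge2+\eps/2.
\end{equation}

\smallskip
\emph{Step 2: the tuple $\bx$.} Fix $L$ and compress all the operators to $V_{\ge L}$. Let $p_-,p_0,p_+$ be the projections onto the parts of $V_{\ge L}$ lying in the strands with $m<L$, $m=L$ and $m>L$, respectively. They commute with $b$ and $t$. For a unit vector $v\in V_{\ge L}$, put $\alpha=\|p_-v\|$.

On a strand with $m<L$, the extension of $v$ by zero vanishes at level $L-1$. Each of its at most $2N$ coordinates on that strand is then a sum of at most $2N$ consecutive differences. The Cauchy--Schwarz inequality gives the first of the estimates
\begin{equation}\label{eqn: two estimates}
\langle v,\Delta v\rangle\ge\frac{\alpha^2}{4N^2},\qquad\|\Pi(1-p_+)v\|\le\alpha+N^{-1/2}.
\end{equation}
The second holds because $\|\Pi p_0\|\le N^{-1/2}$.

Let $W=p_+\Pi(1-p_+)+(1-p_+)\Pi p_+$, so that $0\le\Pi-W\le1$. For real $\sigma,u$, define a block diagonal operator on $V_{\ge L}$ by
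\[
a_L(\sigma,u)=b+\eps(\Pi-W)+\frac u{4N}W-\sigma-u^2.
\]
On the rectangle $\Sigma=[2\eps,1+2\eps]\times[-1,1]$ its norm is at most $4$. There, \eqref{eqn: two estimates} gives
\begin{align}
\langle v,(a_L(\sigma,u)+t+t^\ast)v\rangle
&\le2-\frac{\alpha^2}{4N^2}+\eps+\frac{|u|\alpha}{2N}+\frac{|u|\sqrt\eps}2-\sigma-u^2\notag\\
&\le2+\frac{u^2}4+\eps+\frac{u^2+\eps}4-\sigma-u^2\le2.\label{eqn: low 1}
\end{align}

Put $u_0=4N^{-2}$ and $\sigma_0=-u_0^2$. Two points just outside $\Sigma$ will matter. At the first, $a_L(\sigma_0,u_0)=b+\eps\Pi$. At the second, $a_L(\sigma_0,0)$ commutes with $p_+$. Let $\mathbf y_L$ be the block tuple obtained by restricting $a_L(\sigma_0,0)$ and $t$ to the range of $1-p_+$. For a unit vector $v$ in this range, \eqref{eqn: two estimates} gives
\begin{align}
\langle v,(a_L(\sigma_0,0)+t+t^\ast)v\rangle
&\le2-\frac{\alpha^2}{4N^2}+2\eps\alpha^2+\frac{2\eps}N+u_0^2\notag\\
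&\le2+\frac{18\eps}N\le2+\frac\eps4.\label{eqn: low 2}
\end{align}

Let $\bx$ be the product of all the tuples $\mathbf y_L$ and $[a_L(\sigma,u),t]$, for $1\le L\le2N$ and $(\sigma,u)\in\Sigma$. By \eqref{eqn: block norm}, \eqref{eqn: high}, \eqref{eqn: low 1} and \eqref{eqn: low 2},
\[
\|P_0(\bx')\|\ge\max\{1,\|P_0(\bx)\|\}+\eps/24.
\]
This proves (2).

\smallskip
\emph{Step 3: comparison of covariance polynomials.} Let $f$ be as in (1), put $M=\|f(\bx)\|$, and fix $L$. Let $g(\sigma,u)$ be the block on $V_L$ of $f$ evaluated at $(a_L(\sigma,u)/6;t/6)$. This is a matrix-valued polynomial of degree at most $q$ in $\sigma$ and at most $2q$ in $u$. It is bounded by $M$ on $\Sigma$. Since $V_L$ lies in the range of $1-p_+$, the matrix $g(\sigma_0,0)$ is a block of $f(\mathbf y_L)$, so its norm is also at most $M$.

By \eqref{eqn: Bernstein} in the variable $u$,
\[
\|g(\sigma,u_0)-g(\sigma,0)\|\le3qu_0M\qquad(2\eps\le\sigma\le1+2\eps).
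\]
The point $\sigma_0$ lies within $3\eps$ of this interval of length one. So \eqref{eqn: Chebyshev} in the variable $\sigma$, with $\delta=6\eps$, gives
\[
\|g(\sigma_0,u_0)-g(\sigma_0,0)\|\le12qN^{-2}e^{4q\sqrt\eps}M.
\]
Our choice of $N$ ensures that $e^{4q\sqrt\eps}\le q^{1/15}$ and $qN^{-2}\le q^{-1/3}(\log q)^{4/3}$. Hence $\|g(\sigma_0,u_0)\|\le(1+q^{-1/4})M$ for large $q$. Finally, $g(\sigma_0,u_0)$ is the block of $f(\bx')$ on $V_L$, and $L$ was arbitrary. This proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
We may ignore the requirement $\|f(\bx)\|\le\|f(\bx')\|$, since it is achieved at the end by replacing $\bx'$ with the product of $\bx$ and $\bx'$. For $d\le2$, Lemma \ref{lem: example} is then all we need. For $d\ge3$, put $\ell=\lfloor(d-1)/2\rfloor$. We modify the tuples so that each use of $X$ costs $2\ell+1$ letters.

Let $\bx=(X;\xi)$ be a tuple over $(A,\cH)$ with $X=X^\ast$. Let $B=\C^2$ and $\chi=(1,-1)\in B$. Define a unital completely positive map $\varphi:B\to A$ by $\varphi(\chi)=X$. On $\tilde A=A\oplus B^{\oplus\ell}$, consider the completely positive contraction
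\[
\psi(a,b_1,\dots,b_\ell)=(\varphi(b_1),b_2,\dots,b_\ell,0).
\]
Let $\cH_\psi$ be its GNS correspondence, with cyclic vector $\zeta$, so that $\langle\zeta,\,\cdot\,\zeta\rangle=\psi$. View $\cH$ as a correspondence over $\tilde A$ through the first coordinate. Put
\[
\tilde\cH=\cH\oplus\cH_\psi,\qquad\tilde X=(0,\dots,0,\chi),\qquad\tilde\bx=(\tilde X;\xi,\zeta),
\]
and let
\[
P=1+(T_\zeta^\ast)^\ell\tilde XT_\zeta^\ell+T_\xi+T_\xi^\ast.
\]
This polynomial has degree $2\ell+1\le d$, and its second term evaluates to $\psi^\ell(\tilde X)=(X,0,\dots,0)$. Splitting each tensor just before its first factor from $\cH_\psi$ gives
\[
\cF(\tilde\cH)=\cF(\cH)\otimes_{\tilde A}\big(\tilde A\oplus(\cH_\psi\otimes\cF(\tilde\cH))\big),
\]
with Fock modules taken over $\tilde A$. Both $\tilde A$ and $T_\xi$ act on the first factor, and the left action on the second is faithful. Consequently $\|P(\tilde\bx)\|=\max\{1,\|P_0(\bx)\|\}$.

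Now evaluate a balanced word $w$ at $\tilde\bx$. Brackets pairing $\xi$ with $\zeta$ vanish. Induction on $|w|$ gives two facts.
\begin{itemize}
\item The $B$-coordinates do not depend on $\bx$. The $k$th of them is a multiple of $1$ unless $|w|\ge2(\ell-k)+1$.
\item The $A$-coordinate is the value at $\bx$ of a covariance polynomial that depends only on $w$ and has $X$-degree at most $|w|/(2\ell+1)$.
\end{itemize}
For the second fact, note that a letter $X$ can only be created by a bracket $T_\zeta^\ast w_1T_\zeta$. The $A$-coordinate of this bracket is $\varphi$ applied to the first $B$-coordinate of $w_1$. It is affine in $X$, and it is scalar unless $|w_1|\ge2\ell-1$.

Apply this construction to the two tuples given by Lemma \ref{lem: example} with $q_1=\lfloor q/(2\ell+1)\rfloor$ in place of $q$. We have $\sqrt q-1\le q_1\le2q/d$, so the lemma applies for large $q$ and $K\ge1+q^{-1/10}$. The two facts show that $\|f(\tilde\bx')\|\le K\|f(\tilde\bx)\|$ in degree at most $q$. Also $\log(Kq_1)/q_1\ge d\log(Kq)/(6q)$ for large $q$, so part (2) of the lemma gives the required gap.
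\end{proof}

It remains to treat the endpoint $K=1$. The dyadic decomposition below is the classical one for triangular truncation \cite{KP}; we apply it to a nest adapted to the polynomials.

\begin{proof}[Proof of Theorem \ref{thm: endpoint}]
We may assume that the alphabet is finite, and we amplify to absorb matrix coefficients. Let $Y=Y^\ast$ have degree at most $r$, where $1\le r\le q/6$, and put $\mu=\|Y(\bx)\|$. We first prove that
\begin{equation}\label{eqn: log loss}
\|Y(\bx')\|\le(\log_2q+3)\mu.
\end{equation}

If $f=f^\ast$ is a covariance polynomial of degree at most $q$ with $f(\bx)\ge0$, then $f(\bx')\ge0$; apply the hypothesis to $\|f(\bx)\|-f$. In particular, the matrix
\[
\big[\Phi'(w_1^\ast(\mu^2-Y^2)w_2)\big]_{|w_1|,|w_2|\le2r}
\]
is positive. So, for any representation of $A'$ on a Hilbert space $\cL$, we have in $\cF(\cH')\otimes_{A'}\cL$
\begin{equation}\label{eqn: local bound}
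\|(Y(\bx')\otimes1)v\|\le\mu\|v\|\quad\text{for }v\in\overline{\operatorname{span}}\{w\Omega'\otimes h:|w|\le2r,\ h\in\cL\}.
\end{equation}

Fix a faithful representation of $A'$ on $\cK_0$. Let $\cK=\cF(\cH')\otimes_{A'}\cK_0=\bigoplus_m\cK_m$, and let $y$ be the operator induced by $Y(\bx')$ on $\cK$. Let $e_{m,k}$ be the projection onto the closed span of the spaces $w\cK_{\le m}$ with $|w|\le k$. These projections increase in both indices. Put $e_m=e_{m,r}$ and $e_{-1}=0$.

\begin{claim}
$\|y(e_{m,2r}-e_{m-1})\|\le\mu$ for all $m\ge0$.
\end{claim}

Identify $\cK_{\ge m}$ with $\cF(\cH')\otimes_{A'}\cK_m$. In this Fock representation, each letter acts by the compression to $\cK_{\ge m}$ of its action on $\cK$. Let $v$ lie in the range of $e_{m,2r}-e_{m-1}$. Since $e_{m-1}v=0$, every word of length at most $r$ maps $v$ into $\cK_{\ge m}$. So $v\in\cK_{\ge m}$, and $yv$ can be computed with the compressed letters. Next, suppose that a word of length at most $2r$ carries a homogeneous vector of level at most $m$ to a level at least $m$. Splitting the word at its last visit to level $m$ shows that the image belongs to the space in \eqref{eqn: local bound} with $\cL=\cK_m$. Hence $v$ belongs to that space too, and the claim follows.

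Since $y=y^\ast$ and $ye_m=e_{m,2r}ye_m$, the claim implies
\[
\|y(e_m-e_{m-1})\|\le\mu,\qquad\|(1-e_m)ye_m\|\le\mu.
\]
The projections $e_m-e_{m-1}$ sum to $1$. Group them into consecutive blocks of size $2^k$, and let $y_k$ be the corresponding block diagonal part of $y$. The first inequality gives $\|y_0\|\le\mu$. The difference $y_{k+1}-y_k$ is a direct sum of self-adjoint off-diagonal $2\times2$ matrices whose corners are compressions of operators $(1-e_m)ye_m$. So its norm is at most $\mu$.

We also have $ye_m\cK\subset\cK_{\le m+2r}\subset e_{m+2r}\cK$. For $k=\lceil\log_2(2r)\rceil\le\log_2q$, the operator $y-y_k$ therefore has only two nonzero block diagonals, each of norm at most $\mu$. Adding up gives $\|y\|\le(k+3)\mu$, which proves \eqref{eqn: log loss}.

Now let $\lambda>\|P(\bx)\|$ and $n=\lfloor q/(6d)\rfloor\ge q/(12d)$. Apply \eqref{eqn: log loss} to
\[
Y=\sT_n\left(\lambda^{-1}\begin{pmatrix}0&P\\P^\ast&0\end{pmatrix}\right),
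\]
for which $\mu\le1$. Either $\|P(\bx')\|\le\lambda$, or $\|P(\bx')\|=\lambda\cosh\theta$ with $\theta>0$ and $\cosh n\theta\le\log_2q+3$. In the second case $\theta\le\log(2\log_2q+6)/n$. Letting $\lambda$ decrease to $\|P(\bx)\|$ completes the proof.
\end{proof}

\begin{rmk}\label{rmk: endpoint}
The error in Theorem \ref{thm: endpoint} cannot be $o(q^{-2})$. In part (2) of Examples \ref{examps: tuples}, take $V_1=\dots=V_q=\C$, and let $\bx=(0;t)$ with $t$ the shift. Let $\bx'=(0;1)$, with $A'=\cH'=\C$. In degree at most $q$, $f(\bx')$ is the first block of $f(\bx)$. The norms of $T+T^\ast$ at $\bx$ and $\bx'$ are $2\cos(\pi/(q+1))$ and $2$, respectively.
\end{rmk}

\begin{thebibliography}{CGTvH24}

\bibitem[BC23]{BC} C. Bordenave and B. Collins, \emph{Norm of matrix-valued polynomials in random unitaries and permutations}, arXiv:2304.05714.

\bibitem[BE95]{BE} P. Borwein and T. Erd\'elyi, \emph{Polynomials and polynomial inequalities}, Grad. Texts in Math. 161, Springer, 1995.

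\bibitem[BO08]{BO} N. P. Brown and N. Ozawa, \emph{$C^\ast$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem[CGTvH24]{CGTvH} C.-F. Chen, J. Garza-Vargas, J. A. Tropp and R. van Handel, \emph{A new approach to strong convergence}, arXiv:2405.16026.

\bibitem[GKE26]{GKE} D. Gao and S. Kunnawalkam Elayavalli, \emph{Toeplitz exactness for strong convergence}, arXiv:2604.14106.

\bibitem[Haa79]{Haa} U. Haagerup, \emph{An example of a non nuclear $C^\ast$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem[HM12]{HM} U. Haagerup and S. M\"oller, \emph{Radial multipliers on reduced free products of operator algebras}, arXiv:1201.0609.

\bibitem[Hay26]{Hay} B. Hayes, \emph{Joint uniform continuity of reduced free products for strong convergence}, arXiv:2610.30083.

\bibitem[JLNP25]{JLNP} D. Jekel, Y. Lee, B. Nelson and J. Pi, \emph{Strong convergence to operator-valued semicirculars}, arXiv:2506.19940, revised version.

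\bibitem[KW92]{KW} J. Kuczy\'nski and H. Wo\'zniakowski, \emph{Estimating the largest eigenvalue by the power and Lanczos algorithms with a random start}, SIAM J. Matrix Anal. Appl. \textbf{13} (1992), 1094--1122.

\bibitem[KP70]{KP} S. Kwapie\'n and A. Pe{\l}czy\'nski, \emph{The main triangle projection in matrix spaces and its applications}, Studia Math. \textbf{34} (1970), 43--68.

\bibitem[Mal12]{Mal} C. Male, \emph{The norm of polynomials in large random and deterministic matrices}, with an appendix by D. Shlyakhtenko, Probab. Theory Related Fields \textbf{154} (2012), 477--532.

\bibitem[Pim97]{Pim} M. V. Pimsner, \emph{A class of $C^\ast$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\mathbb Z$}, Fields Inst. Commun. \textbf{12} (1997), 189--212.

\bibitem[Pis16]{Pis} G. Pisier, \emph{Strong convergence for reduced free products}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{19} (2016), 1650008.

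\bibitem[RX06]{RX} \'E. Ricard and Q. Xu, \emph{Khintchine type inequalities for reduced free products and applications}, J. Reine Angew. Math. \textbf{599} (2006), 27--59.

\bibitem[Shl99]{Shl} D. Shlyakhtenko, \emph{$A$-valued semicircular systems}, J. Funct. Anal. \textbf{166} (1999), 1--47.

\bibitem[Sko15]{Sko} P. Skoufranis, \emph{On a notion of exactness for reduced free products of $C^\ast$-algebras}, J. Reine Angew. Math. \textbf{700} (2015), 129--153.

\bibitem[Voi98]{Voi} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, V}, Invent. Math. \textbf{132} (1998), 189--227.

\end{thebibliography}

\end{document}
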